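\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Closed normal subgroups of mapping class groups]{Closed normal subgroups of mapping class groups have a unique Polish group structure}
\author{Claude}
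\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed normal subgroup of the mapping class group of a surface, or of a locally finite connected graph of any rank, has a unique Polish group topology. For infinite-type surfaces, and for infinite-type graphs of rank at least two or with dense isolated ends, we prove more: every abstract homomorphism from a completely metrizable or locally compact group onto a normal subgroup is continuous.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Polish group} is a topological group that is separable and admits a compatible complete metric. Such a group \(G\) has a \emph{unique Polish group topology} if no other topology makes the abstract group \(G\) Polish. By the open mapping theorem, this holds exactly when every bijective homomorphism from a Polish group to \(G\) is continuous.

One can ask for more, namely that every \emph{surjective} homomorphism from a Polish group to \(G\) be continuous. This is strictly stronger: \(\Z/2\) has only one Hausdorff topology, but it receives discontinuous surjections from \((\Z/2)^\N\). The model for the stronger property is Johnson's theorem that epimorphisms from Banach algebras onto semisimple Banach algebras are continuous \cite{Johnson}.

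We study both properties for mapping class groups. Surfaces are connected and have empty boundary, but need not be orientable. Graphs are connected and locally finite, and the \emph{rank} of a graph is the rank of its fundamental group. For a surface \(X\), the group \(\mcg(X)\) consists of the isotopy classes of homeomorphisms of \(X\). For a graph \(X\), it consists of the proper homotopy classes of proper homotopy equivalences \cite{AB}. In both cases \(\mcg(X)\) carries a standard Polish group topology. We say that \(X\) has \emph{finite type} if it has finitely generated fundamental group and finitely many ends, in which case \(\mcg(X)\) is countable. Otherwise \(X\) has \emph{infinite type}.

Ghaswala, Iyer, Lyman and Vlamis \cite{GILV} proved that \(\mcg(X)\) has a unique Polish group topology when \(X\) is a surface or a graph of rank different from one. In rank zero they use a theorem of Kallman \cite{Kallman}, and they leave rank one open. Our first theorem removes the restriction on the rank and extends the conclusion to all closed normal subgroups.

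\begin{theorem}\label{thm:unique}
Let \(X\) be a surface or a locally finite connected graph. Every closed normal subgroup of \(\mcg(X)\), including \(\mcg(X)\) itself, has a unique Polish group topology.
\end{theorem}

For example, this covers pure mapping class groups, Torelli groups, the terms of the Johnson filtration, and level subgroups.

Our second theorem concerns the stronger property. A Hausdorff topological group is \emph{\v Cech-complete} if it is homeomorphic to a \(G_\delta\) subset of a compact Hausdorff space. All completely metrizable groups and all locally compact groups are \v Cech-complete.

\begin{theorem}\label{thm:onto}
Let \(X\) be one of the following:
\begin{enumerate}
\item[(i)] an infinite-type surface;
\item[(ii)] an infinite-type graph of rank at least two;
\item[(iii)] an infinite-type graph whose isolated ends are dense in its end space.
\end{enumerate}
Let \(L\) be a \v Cech-complete group and let \(\vp\co L\to\mcg(X)\) be an abstract homomorphism. If \(\vp(L)\) is a normal subgroup of \(\mcg(X)\), and in particular if \(\vp\) is onto, then \(\vp\) is continuous. In case \textup{(i)} it is enough that \(\vp(L)\) contain a nontrivial normal subgroup.
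\end{theorem}

The Dehn twists generate a normal subgroup. So the last sentence contains the result of \cite{GILV} that closed subgroups containing all Dehn twists have a unique Polish group topology.

Theorem~\ref{thm:onto} is a statement about \(\mcg(X)\) as a target. The \emph{automatic continuity property} asks instead that all homomorphisms from \(\mcg(X)\) to separable groups be continuous. It holds for some infinite-type surfaces and fails for others \cite{BDR,Domat}, whereas Theorem~\ref{thm:onto} holds for all of them.

The closest earlier result about targets is due to Bogopolski and Corson \cite{BC}. They show that a homomorphism from a completely metrizable or locally compact group to the mapping class group of a \emph{compact} surface has finite image on some open normal subgroup. Their argument rests on acylindrical hyperbolicity, and they observe that no non-discrete Polish group is acylindrically hyperbolic. Braun, Hofmann and Kramer \cite{BHK} prove continuity of abstract surjections onto various Lie and compact groups, under a definability assumption on the kernel. We assume nothing about the kernel. Indeed, the main step is to show that it is closed, after which centralizers can be used much as in \cite{GILV}.

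For that step we solve infinite recursive systems of equations, a technique that goes back to Higman \cite{Higman} and Dudley \cite{Dudley}; see also \cite{Shelah,Slutsky,CK,BC}. The usual systems involve high powers and a length function. Ours involve conjugation, which forces the solution into a countable normal subgroup, where it can be ruled out by a diagonal argument.

The infinite symmetric group \(S_\infty\) is the mapping class group of a tree whose end space is a convergent sequence. The two theorems and the open mapping theorem therefore give the following.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(i)] Every isomorphism between closed normal subgroups of mapping class groups of surfaces or graphs is a homeomorphism.
\item[(ii)] Let \(X\) be as in Theorem~\ref{thm:onto}. Every abstract homomorphism from a Polish group onto \(\mcg(X)\), or onto \(S_\infty\), is continuous and open.
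\end{enumerate}
\end{corollary}

Normality cannot be dropped from either theorem, for surfaces or for graphs (Remark~\ref{rem:normal}). The infinite-type graphs not covered by Theorem~\ref{thm:onto} are those of rank at most one whose end space contains an open Cantor set. The conclusion is false for some of them (Remark~\ref{rem:cantor}), but we have not determined exactly which. In particular, we do not know whether every homomorphism from a Polish group onto \(\Homeo(2^\N)\) is continuous.

Section~\ref{sec:kernels} contains the general lemmas about topological groups. We apply them to surfaces in Section~\ref{sec:surfaces} and to graphs in Section~\ref{sec:graphs}.

\section{Closed kernels}\label{sec:kernels}

All topological groups are Hausdorff. \v Cech-complete spaces are Baire spaces, and their closed subspaces are \v Cech-complete \cite[Section~3.9]{Engelking}. For a homomorphism \(\vp\co L\to G\) from a topological group, put
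\[ D(\vp)=\vp\bigl(\,\overline{\ker\vp}\,\bigr). \]
This is a normal subgroup of \(\vp(L)\), and it is trivial if and only if \(\ker\vp\) is closed. We first show that \(D(\vp)\) has a strong algebraic property, and then we give obstructions to that property.

A \emph{polynomial map} of a group \(D\) is a map of the form \(x\mapsto c_0x^{k_1}c_1\cdots x^{k_m}c_m\), with \(c_i\in D\) and \(k_i\in\Z\). We call \(D\) \emph{Higman-complete} if for every sequence \(w_0,w_1,\dots\) of polynomial maps of \(D\), the system
\[ x_n=w_n(x_{n+1})\qquad(n\in\N) \]
has a solution in \(D\). The term is from Herfort and Hojka \cite{HH}, who allow one constant in each equation. Versions of the next lemma underlie the papers on recursive systems cited in the introduction.

\begin{lemma}\label{lem:complete}
If \(L\) is \v Cech-complete, then \(D(\vp)\) is Higman-complete.
\end{lemma}

\begin{proof}
Let \(K=\ker\vp\). Replacing \(L\) by \(\overline K\), we may assume that \(K\) is dense and \(D(\vp)=L/K\). Write \(L=\bigcap_nO_n\), where \(O_0\supseteq O_1\supseteq\cdots\) are open subsets of a compact Hausdorff space \(Y\). Let \(w_n\) be polynomial maps of \(L/K\). We choose polynomial maps \(v_n\) of \(L\) lifting them, and open identity neighborhoods \(V_n\subseteq L\), such that
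\begin{enumerate}
\item[(a)] \(v_n(V_{n+1})\subseteq V_n\), and
\item[(b)] for \(0\le j\le n\), the closure in \(Y\) of \(v_j\circ\dots\circ v_{n-1}(V_n)\) lies in \(O_n\).
\end{enumerate}
For \(j=n\) the composition is the identity map. Choose \(V_0\) satisfying (b). Given \(V_n\), take any lift of \(w_n\) and multiply it by an element of the dense subgroup \(K\) to obtain a lift \(v_n\) with \(v_n(1)\in V_n\). By continuity and the regularity of \(Y\), any sufficiently small \(V_{n+1}\) will do.

For \(j\le n\) put \(x_{j,n}=v_j\circ\dots\circ v_{n-1}(1)\). Let \(x_j\in Y\) be the limit of \((x_{j,n})_n\) along a fixed nonprincipal ultrafilter. By (a), we have \(x_{j,n}\in v_j\circ\dots\circ v_{m-1}(V_m)\) whenever \(j\le m\le n\). By (b), it follows that \(x_j\in O_m\) for all \(m\ge j\), so \(x_j\in L\). Since \(x_{j,n}=v_j(x_{j+1,n})\) for \(n>j\), continuity gives \(x_j=v_j(x_{j+1})\). The images of the \(x_j\) in \(L/K\) solve the system.
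\end{proof}

The following obstruction is the main tool of the paper.

\begin{lemma}\label{lem:obstruction}
Suppose that a group \(D\) has a normal subgroup \(M\) that is countable, is residually solvable, and contains a nonabelian free group. Then \(D\) is not Higman-complete.
\end{lemma}

\begin{proof}
Let \(\Lambda\le M\) be free of rank two. We use polynomial maps of the form
\[ w(x)=g\,xfx^{-1},\qquad g\in\Lambda,\quad f\in\Lambda\ssm\{1\}. \]
We claim that no finite composition of such maps is constant on \(\Lambda\). A nonempty fiber of \(w|_\Lambda\) is a coset of the cyclic group \(C_\Lambda(f)\), so it meets the ball of radius \(r\) in at most \(2r+1\) points. Moreover, \(w\) sends that ball into the ball of radius \(2r+|g|+|f|\). Hence the fibers of a given composition meet the ball of radius \(r\) in at most polynomially many points. Since \(\Lambda\) grows exponentially, the claim follows.

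Enumerate \(M=\{m_0,m_1,\dots\}\). The terms \(M^{(i)}\) of the derived series of \(M\) are normal in \(D\) and have trivial intersection. Suppose that \(w_0,\dots,w_{n-1}\) have been chosen, and let \(P_n=w_0\circ\dots\circ w_{n-1}\), with \(P_0\) the identity. By the claim there is \(g_n\in\Lambda\) with \(P_n(g_n)\ne m_n\). Choose \(i\) such that \(P_n(g_n)\not\equiv m_n\) modulo \(M^{(i)}\), choose a nontrivial \(f_n\in\Lambda^{(i)}\), and put \(w_n(x)=g_nxf_nx^{-1}\). For every \(x\in D\) we have \(w_n(x)\equiv g_n\), and therefore \(P_{n+1}(x)\equiv P_n(g_n)\), modulo \(M^{(i)}\). So \(P_{n+1}\) never takes the value \(m_n\).

If \((x_n)\) solved the resulting system, then \(x_0=P_{n+1}(x_{n+1})\ne m_n\) for all \(n\). But \(x_0=w_0(x_1)\in M\), a contradiction.
\end{proof}

In rank one we will also need a classical obstruction.

\begin{lemma}\label{lem:abelian}
A group with a nontrivial free abelian subgroup of index at most two is not Higman-complete. In particular, every homomorphism from a \v Cech-complete group to \(\Z\) has closed kernel.
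\end{lemma}

\begin{proof}
Call the subgroup \(B\), write it additively, and choose \(g\in B\ssm 3B\). A solution of \(x_n=gx_{n+1}^4\) would lie in \(B\) and satisfy \(3x_0+g=4^n(3x_n+g)\) for all \(n\). This forces \(3x_0+g=0\), a contradiction. The second statement, which is essentially Dudley's theorem \cite{Dudley}, now follows from Lemma~\ref{lem:complete}.
\end{proof}

To pass from closed kernels to continuity we use a standard criterion.

\begin{lemma}\label{lem:criterion}
Let \(\vp\co L\to G\) be a homomorphism from a \v Cech-complete group to a Polish group. Suppose that \(G\) has countably many open subgroups \(W_i\), with trivial intersection, such that each \(\vp^{-1}(W_i)\) is closed. Then \(\vp\) is continuous.
\end{lemma}

\begin{proof}
Each \(\vp^{-1}(W_i)\) is a closed subgroup of countable index in a Baire group, so it is open. Thus the continuous injection \(j\co G\to\prod_iG/W_i\) has the property that \(j\circ\vp\) is continuous. If \(O\subseteq G\) is open, then \(j(O)\) is Borel by the Lusin--Suslin theorem \cite[Theorem~15.1]{Kechris}. Hence \(\vp^{-1}(O)=(j\circ\vp)^{-1}(j(O))\) is Borel. A Baire measurable homomorphism from a Baire group to a separable group is continuous \cite[Theorem~9.10]{Kechris}.
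\end{proof}

The closed preimages will come from the following observation. If \(\ker\vp\) is closed and \(f=\vp(a)\), \(f'=\vp(a')\) lie in the image, then the sets
\begin{equation}\label{eq:closed}
\{x\in L:[\vp(x),f]=1\}\quad\text{and}\quad\{x\in L:[\vp(x)f\vp(x)^{-1},f']=1\}
\end{equation}
are closed. Indeed, they are the preimages of \(\ker\vp\) under \(x\mapsto[x,a]\) and \(x\mapsto[xax^{-1},a']\).

We call a countable normal subgroup \(N\) of a Polish group \(G\) a \emph{test subgroup} if
\begin{enumerate}
\item[(T1)] the centralizer \(C_G(N)\) is trivial,
\item[(T2)] \(N\) is residually solvable, and
\item[(T3)] every nontrivial subnormal subgroup of \(N\) contains a nonabelian free group.
\end{enumerate}

\begin{proposition}\label{prop:test}
Let \(G\) be a Polish group with a test subgroup \(N\), and let \(\vp\co L\to G\) be a homomorphism from a \v Cech-complete group. Suppose that \(\vp(L)\) is normal in \(G\), or that it contains a normal subgroup \(M\) of \(G\) with \(C_G(M)=1\). Then \(\vp\) is continuous.
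\end{proposition}

\begin{proof}
A normal subgroup of \(G\) that meets \(N\) trivially centralizes \(N\), so it is trivial by (T1). Together with (T3), this shows that \(G\) has no nontrivial abelian normal subgroup.

Let \(J\) be the closure of \(\vp(L)\), and in the first case put \(M=\vp(L)\). In both cases \(C_J(M)=1\); in the first, this is because \(C_J(M)\) is the center of \(J\), an abelian normal subgroup of \(G\). Now put \(M'=M\cap N\) and \(Z=C_G(M')\). The normal subgroup \(Z\cap M'\) is abelian, hence trivial. So the normal subgroup \(Z\cap M\) meets \(N\) trivially and is trivial too. Therefore \(Z\) centralizes \(M\), and we conclude that \(C_J(M')=1\).

Suppose that \(D=D(\vp)\) is nontrivial. The groups \(D\) and \(M'\) normalize each other, so \(D\cap M'\supseteq[D,M']\ne1\). The group \(D\cap M'\) is normal in \(D\) and subnormal in \(N\). By (T2), (T3) and Lemma~\ref{lem:obstruction}, \(D\) is not Higman-complete. This contradicts Lemma~\ref{lem:complete}, so \(\ker\vp\) is closed.

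For \(f\in M'\), the centralizer \(C_J(f)\) is closed and has countable index in \(J\), so it is open. Its preimage is closed by \eqref{eq:closed}. These centralizers have trivial intersection, and Lemma~\ref{lem:criterion} applies to \(\vp\co L\to J\).
\end{proof}

Our last lemma will be used to verify (T3). Let \(\Pi\) be a nonabelian free group or the fundamental group of a closed surface of negative Euler characteristic. Recall that a noncyclic subgroup of \(\Pi\) contains a nonabelian free group, has trivial centralizer in \(\Pi\), and has no nontrivial cyclic normal subgroup. We identify \(\Pi\) with its group of inner automorphisms.

\begin{lemma}\label{lem:inner}
Suppose that \(\Delta\le\Aut(\Pi)\) contains a nontrivial normal subgroup of \(\Pi\). Then every nontrivial subnormal subgroup of \(\Delta\) contains a nonabelian free group and has trivial centralizer in \(\Aut(\Pi)\).
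\end{lemma}

\begin{proof}
Call a subgroup of \(\Pi\) \emph{large} if its centralizer in \(\Aut(\Pi)\) is trivial. The group \(\Pi\) is large, and large subgroups are noncyclic. A nontrivial normal subgroup \(R'\) of a large subgroup \(R\) is large. To see this, let \(\alpha\in\Aut(\Pi)\) fix \(R'\) pointwise. For \(u\in R\), the element \(u^{-1}\alpha(u)\) centralizes the noncyclic group \(R'\). So \(\alpha\) fixes \(R\) pointwise, and \(\alpha=1\).

In particular \(\Delta\cap\Pi\) is large. If \(\Delta'\) is a nontrivial normal subgroup of \(\Delta\), then \(\Delta'\cap\Pi\supseteq[\Delta',\Delta\cap\Pi]\ne1\). This intersection is normal in \(\Delta\cap\Pi\), so it is large. Repeating the last step along a subnormal series shows that every nontrivial subnormal subgroup of \(\Delta\) contains a large subgroup.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

Throughout this section \(S\) is a surface of infinite type, \(G=\mcg(S)\), and \(F=\pi_1(S,o)\), which is a free group. The classes of compactly supported homeomorphisms form a countable normal subgroup \(G_c\). We will show that
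\[ N=\{f\in G_c: f\text{ acts trivially on }H_1(S;\Z)\} \]
is a test subgroup. We use three standard facts.
\begin{itemize}
\item A mapping class of \(S\) that preserves the free homotopy class of every closed curve is trivial. This is a form of the Alexander method \cite{HMV,HHidber,Shapiro}.
\item Let \(a\) be a two-sided simple closed curve that does not bound a disk, a once-punctured disk or a M\"obius band. A mapping class commuting with the Dehn twist \(T_a\) preserves the isotopy class of \(a\); see \cite[Section~3.3]{FM} and \cite[Proposition~4.6]{Stukow}.
\item The group \(\IA(F)\) of automorphisms of \(F\) that act trivially on the abelianization is residually nilpotent \cite{Andreadakis}. This holds in any rank, since \(\IA(F)\) acts on each lower central quotient of \(F\) through a nilpotent group, and \(F\) is residually nilpotent.
\end{itemize}

Since \(S\) has infinite type, it has an end \(\xi\) that is not a puncture. Choose closed subsurfaces \(S_0\supset S_1\supset\cdots\) with empty intersection, each a neighborhood of \(\xi\) bounded by a single separating curve \(\delta_n\). Every \(\pi_1(S_n)\) is infinitely generated. Let \(S_n^-\) be the closure of \(S\ssm S_n\). Collapsing \(S_n\) to a point \(p_n\) gives a surface \(\Sigma_n=S/S_n\). Its fundamental group \(\Pi_n=\pi_1(\Sigma_n,p_n)\) is the quotient of \(F\) by the normal closure of \(\pi_1(S_n)\). After passing to a subsequence, we may assume that the \(\delta_n\) are pairwise non-isotopic and that every \(\Pi_n\) is as in Lemma~\ref{lem:inner}.

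Let \(G_n\le G\) consist of the classes with a representative that preserves \(S_n\). Such a representative induces a homeomorphism of \((\Sigma_n,p_n)\), and hence an automorphism of \(\Pi_n\).

\begin{lemma}\label{lem:collapse}
This construction defines a homomorphism \(r_n\co G_n\to\Aut(\Pi_n)\) with the following properties.
\begin{enumerate}
\item[(i)] If \(g\ne1\) lies in \(G_n\) for all large \(n\), then \(r_n(g)\ne1\) for all large \(n\).
\item[(ii)] The group \(r_n(N\cap G_n)\) contains a nontrivial normal subgroup of \(\Pi_n\).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \(h\) preserves \(S_n\) and is isotopic to the identity. After an isotopy supported in \(S_n\), we may assume that \(h\) fixes a point \(z\) in the interior of \(S_n\). Then \(h_*\) is an inner automorphism of \(\pi_1(S,z)\) that preserves \(\pi_1(S_n,z)\). The latter is a noncyclic vertex group in the splitting along \(\delta_n\), so it is its own normalizer. Thus \(h_*\) is conjugation by an element of \(\pi_1(S_n,z)\), and it induces the identity of \(\Pi_n\). This shows that \(r_n\) is well defined.

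(i) Choose a closed curve \(c\) that is not freely homotopic to \(g(c)\), and choose \(m\) such that \(S_m^-\) contains representatives of both. For \(n>m\) we have
\[ \Pi_n\cong\pi_1(S_m^-)*_{\langle\delta_m\rangle}\pi_1(S_m/S_n). \]
The second factor is free and \(\delta_m\) is nontrivial in it, so distinct powers of \(\delta_m\) are not conjugate there. By the conjugacy theorem for amalgams \cite[Theorem~4.6]{MKS}, elements of \(\pi_1(S_m^-)\) that are conjugate in \(\Pi_n\) are already conjugate in \(\pi_1(S_m^-)\). So \(c\) and \(g(c)\) are not freely homotopic in \(\Sigma_n\), and \(r_n(g)\ne1\) whenever \(g\in G_n\).

(ii) Regard \(\Sigma_n\) as \(S_n^-\) with a disk centered at \(p_n\) attached. Let \(\Pi_n^+\le\Pi_n\) be the subgroup of orientation-preserving loops, which has index at most two. Pushing the disk around a loop \(\gamma\in\Pi_n^+\) gives a compactly supported homeomorphism of \(S_n^-\) that fixes \(\delta_n\) pointwise. Extend it by the identity to a homeomorphism \(h_\gamma\) of \(S\). Then \(r_n(h_\gamma)\) is conjugation by \(\gamma^{\pm1}\).

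Each \(h_\gamma\) acts trivially on the image of \(H_1(S_n)\) in \(H_1(S)\), and also on the quotient by this image, which is \(H_1(\Sigma_n)\). Automorphisms of \(H_1(S)\) with these two properties commute with one another. So the commutator subgroup of the group generated by the \(h_\gamma\) lies in \(N\cap G_n\), and its image under \(r_n\) is \([\Pi_n^+,\Pi_n^+]\).
\end{proof}

The following construction will also be used for graphs. Let \(\sigma\co[0,\infty)\to S\) be a proper ray starting at \(o\). Write \(\sigma_t\) for its restriction to \([0,t]\), and use a bar for the reverse of a path. If a map \(f\) is the identity outside a compact set, then the formula
\begin{equation}\label{eq:theta}
\theta_\sigma(f)(x)=\sigma_t\cdot f(\overline{\sigma_t}\cdot x\cdot\sigma_t)\cdot\overline{\sigma_t}\qquad(x\in F)
\end{equation}
is independent of \(t\) once \(t\) is large. We have \(\theta_\sigma(ff')=\theta_\sigma(f)\theta_\sigma(f')\), and \(\theta_\sigma(f)\) represents the outer automorphism of \(F\) induced by \(f\).

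\begin{proposition}\label{prop:surface}
The group \(N\) is a test subgroup of \(G\). Moreover, every nontrivial normal subgroup of \(G\) has trivial centralizer.
\end{proposition}

\begin{proof}
(T1) Suppose that \(g\) centralizes \(N\). The twists about the separating curves \(\delta_n\) lie in \(N\), so \(g\) preserves the isotopy class of each \(\delta_n\). It cannot exchange the sides of \(\delta_n\), since it also preserves \(\delta_{n+1}\). Thus \(g\in G_n\) for all \(n\), and \(r_n(g)\) centralizes \(r_n(N\cap G_n)\). By Lemmas~\ref{lem:inner} and~\ref{lem:collapse}(ii), we have \(r_n(g)=1\) for all \(n\). Hence \(g=1\) by Lemma~\ref{lem:collapse}(i).

(T2) Let \(\sigma\) be a ray to \(\xi\), and let \(h\) be a compactly supported homeomorphism. If \(h\) is isotopic to the identity, then \(\theta_\sigma(h)\) is inner. It also fixes pointwise a copy of the nonabelian group \(\pi_1(S_n)\) for large \(n\), so it is trivial. Conversely, if \(\theta_\sigma(h)=1\), then \(h\) is isotopic to the identity by the Alexander method. So \(\theta_\sigma\) embeds \(G_c\) in \(\Aut(F)\), and it embeds \(N\) in \(\IA(F)\).

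(T3) Let \(M\) be subnormal in \(N\) and let \(1\ne f\in M\). For large \(n\) we have \(f\in G_n\) and \(r_n(f)\ne1\). Then \(r_n(M\cap G_n)\) is a nontrivial subnormal subgroup of \(r_n(N\cap G_n)\). By Lemma~\ref{lem:inner} it contains a nonabelian free group, which lifts to \(M\).

Finally, suppose that \(M_1\) and \(M_2\) are nontrivial normal subgroups of \(G\) that commute. By (T1), both meet \(N\) nontrivially. For large \(n\), the groups \(r_n(M_i\cap N\cap G_n)\) are then commuting nontrivial normal subgroups of \(r_n(N\cap G_n)\). This contradicts Lemma~\ref{lem:inner}.
\end{proof}

\begin{remark}
For orientable surfaces, Lanier and Loving \cite{LL} showed that nontrivial normal subgroups of big mapping class groups have trivial center and contain nonabelian free groups. We need the subnormal version because \(D(\vp)\) is only known to be normal in \(\vp(L)\).
\end{remark}

Propositions~\ref{prop:test} and~\ref{prop:surface} give the main result of this section.

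\begin{theorem}\label{thm:surface}
Let \(S\) be an infinite-type surface and let \(L\) be a \v Cech-complete group. Every homomorphism \(L\to\mcg(S)\) whose image contains a nontrivial normal subgroup is continuous. \qed
\end{theorem}

\section{Locally finite graphs}\label{sec:graphs}

Throughout this section \(\Gamma\) is a graph of infinite type with end space \(E\), and \(G=\mcg(\Gamma)\). We may take \(\Gamma\) to be a standard model in the sense of Algom-Kfir and Bestvina \cite[Section~2]{AB}. Thus \(\Gamma\) is obtained from a rooted tree \((T,o)\) by attaching loops at vertices, and all loops are attached at \(o\) if the rank is finite. The loops, joined to \(o\) through \(T\), form a free basis of \(F=\pi_1(\Gamma,o)\). For \(\xi\in E\), let \(\rho_\xi\) be the ray in \(T\) from \(o\) to \(\xi\).

Every class in \(G\) has a representative \(g\) fixing \(o\). By dragging \(g(o)\) around a loop, we can change \(g_*\in\Aut(F)\) by any inner automorphism, using a compactly supported homotopy. We recognize the identity by the following criterion.

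\begin{lemma}[{\cite[Theorems~3.1 and~3.5]{AB}}]\label{lem:identity}
Suppose that \(\Gamma\) has positive rank. Let \(g\) be a proper homotopy equivalence that fixes \(o\), fixes every end, and induces the identity of \(F\). Suppose that \(g\circ\rho_\xi\) is properly homotopic to \(\rho_\xi\) relative to \(o\) for every end \(\xi\) not accumulated by loops. Then \(g\) is properly homotopic to the identity. \qed
\end{lemma}

\subsection{Rank at least two}

Assume that \(F\) is nonabelian. Let \(G_c\) be the countable set of classes with a representative that is the identity outside a compact set. By the proper homotopy extension property \cite[Section~2]{AB}, a class lies in \(G_c\) as soon as its restriction to the complement of some finite subgraph is properly homotopic to the inclusion. It follows that \(G_c\) is a normal subgroup. As before, let \(N\) be the kernel of the action of \(G_c\) on \(H_1(\Gamma;\Z)\).

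For a proper ray \(\sigma\) from \(o\), define \(\theta_\sigma\) by \eqref{eq:theta}, and abbreviate \(\theta_{\rho_\xi}\) to \(\theta_\xi\). When \(f\) fixes \(o\), the definition can be rewritten as
\begin{equation}\label{eq:d}
\theta_\sigma(f)(x)=d^{-1}f_*(x)\,d,\qquad\text{where } d=d_\sigma(f)=f(\sigma_t)\cdot\overline{\sigma_t}\in F\text{ for large }t.
\end{equation}

\begin{lemma}\label{lem:natural}
Let \(f\) and \(f'\) be the identity outside a compact set, and let \(g\) be a proper map fixing \(o\). If \(g\circ f\) is properly homotopic to \(f'\circ g\), then \(g_*\,\theta_\sigma(f)=\theta_{g\circ\sigma}(f')\,g_*\).
\end{lemma}

\begin{proof}
For large \(t\), both compositions send \(\sigma(t)\) to \(g(\sigma(t))\), so the track of \(\sigma(t)\) under the homotopy is a loop. These loops are freely homotopic to one another, and by properness they leave every compact set as \(t\to\infty\). In a graph, every representative of a nontrivial free homotopy class covers the immersed representative. So the tracks are null-homotopic, and the two compositions induce the same map on \(\pi_1(\Gamma,\sigma(t))\).
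\end{proof}

Taking \(g\) to be the identity shows that \(\theta_\sigma\) descends to a homomorphism \(G_c\to\Aut(F)\).

In place of disk pushes we use the word maps of Domat, Hoganson and Kwak \cite{DHK}. Let \(\Gamma_n\) be the ball of radius \(n\) about \(o\) in \(T\), together with the loops at its vertices, and let \(F_n=\pi_1(\Gamma_n,o)\). Given \(\xi\in E\), let \(p\) be the path formed by the first \(n\) edges of \(\rho_\xi\), and let \(e\) be the next edge. For \(\gamma\in F_n\), represented by a loop in \(\Gamma_n\), let \(w=w_{\xi,n,\gamma}\) be the map that sends \(e\) to \(\overline p\,\gamma\,p\,e\) and is the identity elsewhere.

This is a proper homotopy equivalence with inverse \(w_{\xi,n,\gamma^{-1}}\). The automorphism \(w_*\) conjugates the basis elements lying beyond \(e\) by \(\gamma\) and fixes the others, so \(w\in N\). Since \(d_{\rho_\xi}(w)=\gamma\), we have
\begin{equation}\label{eq:word}
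\theta_\xi(w_{\xi,n,\gamma})(x)=\gamma^{-1}x\gamma\qquad\text{for all }x\in F_n.
\end{equation}

\begin{proposition}\label{prop:graph}
If \(\Gamma\) has rank at least two, then \(N\) is a test subgroup of \(G\).
\end{proposition}

\begin{proof}
(T2) Suppose that \(f\in G_c\) satisfies \(\theta_\xi(f)=1\) for every end \(\xi\). We may assume that \(f\) fixes \(o\). By \eqref{eq:d}, \(f_*\) is inner, so after dragging \(o\) we may assume that \(f_*=1\). Each \(d_{\rho_\xi}(f)\) is then central in \(F\), hence trivial, and \(f=1\) by Lemma~\ref{lem:identity}. So the maps \(\theta_\xi\) embed \(N\) in a product of copies of \(\IA(F)\).

(T3) Let \(M\) be subnormal in \(N\) and let \(1\ne f\in M\). As we have just seen, \(\theta_\xi(f)\ne1\) for some \(\xi\). Choose \(n\) so large that \(F_n\) is nonabelian and contains an element moved by \(\theta_\xi(f)\). Enlarging \(n\), we may assume that representatives of \(f\) and \(f^{-1}\) map \(\Gamma_n\) into itself and are the identity outside it. Then \(f\) belongs to
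\[ N'=\{h\in N:\theta_\xi(h)(F_n)=F_n\}. \]
Restriction gives a homomorphism \(N'\to\Aut(F_n)\), whose image contains all inner automorphisms by \eqref{eq:word}. The image of \(M\cap N'\) is a nontrivial subnormal subgroup of the image of \(N'\). By Lemma~\ref{lem:inner} it contains a nonabelian free group, and hence so does \(M\).

(T1) Suppose that \(g\) centralizes \(N\). We may assume that \(g\) fixes \(o\), and we write \(\alpha=g_*\). Fix an end \(\xi\) and put \(\sigma=g\circ\rho_\xi\). For each \(n\), choose \(t=t(n)\geq n\) such that \(\sigma(t)\) is a vertex and \(\sigma([t,\infty))\) misses \(\Gamma_{n+1}\). Let \(u_n\in F\) be the class of \(\sigma_t\) followed by the path in \(T\) back to \(o\). Let \(\epsilon_n=1\) if the end \(g(\xi)\) lies beyond the \((n+1)\)-st edge of \(\rho_\xi\), and let \(\epsilon_n=0\) otherwise. Let \(\kappa_n\co F\to F_n\) be the retraction that kills the basis elements outside \(F_n\).

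Fix \(\gamma\in F\), take \(n\) large, and put \(w=w_{\xi,n,\gamma}\). Lemma~\ref{lem:natural} gives \(\alpha\,\theta_\xi(w)=\theta_\sigma(w)\,\alpha\). Evaluate this at an element \(x\) such that \(x,\alpha(x)\in F_n\). By \eqref{eq:d} and \eqref{eq:word},
\[ \alpha(\gamma)^{-1}\alpha(x)\,\alpha(\gamma)=d_\sigma(w)^{-1}\alpha(x)\,d_\sigma(w). \]
For large \(n\) this holds for two fixed noncommuting choices of \(x\), so \(\alpha(\gamma)=d_\sigma(w)\). On the other hand, the definition of \(w\) gives \(d_\sigma(w)=w_*(u_n)\,\gamma^{\epsilon_n}u_n^{-1}\). We have \(\kappa_n\circ w_*=\kappa_n\), and \(\alpha(\gamma)\in F_n\) for large \(n\). Applying \(\kappa_n\), we obtain
\begin{equation}\label{eq:conj}
\alpha(\gamma)=\kappa_n(u_n)\,\gamma^{\epsilon_n}\,\kappa_n(u_n)^{-1}\qquad\text{for all large }n.
\end{equation}

Taking \(\gamma\ne1\) in \eqref{eq:conj} shows that \(\epsilon_n=1\) for all large \(n\), so \(g(\xi)=\xi\). Taking two noncommuting elements \(\gamma\) shows that \(\kappa_n(u_n)\) is eventually constant. Therefore \(\alpha\) is inner, and after dragging \(o\) we may assume that \(\alpha=1\).

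For this new representative and every end \(\xi\), equation \eqref{eq:conj} gives \(\kappa_n(u_n)=1\) for large \(n\). If \(\xi\) is not accumulated by loops, then \(\sigma\) eventually stays in \(T\). In that case \(u_n\) is eventually constant, and hence eventually trivial. This means that \(g\circ\rho_\xi\) is properly homotopic to \(\rho_\xi\) relative to \(o\). By Lemma~\ref{lem:identity}, \(g=1\).
\end{proof}

\subsection{Rank zero and rank one}

Assume now that \(\Gamma\) has rank at most one, so that \(E\) is infinite. Let \(Q=\Homeo(E)\), with the compact-open topology. In rank zero, \(G\cong Q\) by \cite[Section~2]{AB}.

For rank one, let \(A=C(E,\Z)/\Z\) be the group of locally constant integer-valued functions on \(E\), modulo constants. It is a countable free abelian group. Let \(\{\pm1\}\times Q\) act on \(A\) by \((\epsilon,q)\cdot b=\epsilon\,(b\circ q^{-1})\). Stabilizers for this action are open. The next lemma makes explicit a special case of the structure theory in \cite[Section~3]{AB}.

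\begin{lemma}\label{lem:rank one}
If \(\Gamma\) has rank one, then \(G\cong A\rtimes(\{\pm1\}\times Q)\).
\end{lemma}

\begin{proof}
Let \(a\) be the loop at \(o\). A proper homotopy equivalence \(g\) fixing \(o\) induces a sign \(\epsilon\), by \(g_*(a)=a^\epsilon\), and a homeomorphism \(q\in Q\). Relative to \(o\), the ray \(g\circ\rho_\xi\) is properly homotopic to \(a^{b(q\xi)}\rho_{q\xi}\) for a unique function \(b\co E\to\Z\). This function is locally constant because \(g\) is proper. A proper homotopy of \(g\) changes \(b\) by a constant, namely the winding number of the track of \(o\), and every constant is realized by dragging \(o\).

Composing two maps shows that \(g\mapsto(b,\epsilon,q)\) is a homomorphism to the semidirect product. It is injective by Lemma~\ref{lem:identity}. Its image contains \(Q\), realized by proper homotopy equivalences of \(T\), and it contains \(-1\), realized by reversing \(a\). Word maps realize the indicator function of the set of ends beyond any given edge, and these functions generate \(A\).
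\end{proof}

In this subsection \(G\) carries the topology of \(Q\) in rank zero, and the product topology with \(A\) discrete in rank one. These are Polish group topologies. Proposition~\ref{prop:low}, applied to the identity map from \(G\) with its standard topology, will show that they are the standard ones. In both ranks we regard \(Q\) as a subgroup of \(G\).

Let \(I\) be the set of isolated points of \(E\), and let \(E_0=E\ssm\overline I\). Then \(I\cup E_0\) is dense in \(E\), and every nonempty compact open set \(U\subseteq E_0\) is a Cantor set. Let \(Q_U\le Q\) be the group of homeomorphisms supported in \(U\), so that \(Q_U\cong\Homeo(2^\N)\). This group is simple \cite{Anderson}, and every homomorphism from it to a Polish group is continuous \cite{RS}. Let \(\Alt(I)\le Q\) be the group of finitely supported even permutations of \(I\).

\begin{lemma}\label{lem:normal}
Let \(H\) be a normal subgroup of \(G\).
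\begin{enumerate}
\item[(i)] If \(H\) moves a point of \(E_0\), then \(Q_U\le H\) for every compact open \(U\subseteq E_0\).
\item[(ii)] If \(\Gamma\) has rank zero, \(I\) is infinite, and \(H\) moves a point of \(I\), then \(\Alt(I)\le H\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(h\in H\) induce a homeomorphism \(q\) that moves a point of \(E_0\). Choose a nonempty compact open \(V\subseteq E_0\) with \(qV\cap V=\varnothing\). In rank one, write \(h=(b,\epsilon,q)\) and shrink \(V\) so that \(b\) is constant on \(qV\). For \(1\ne s\in Q_V\) we then have \(hsh^{-1}=qsq^{-1}\in Q_{qV}\). So \([h,s]\) is a nontrivial element of \(H\cap Q_W\), where \(W=U\cup V\cup qV\). Since \(Q_W\) is simple, it is contained in \(H\).

(ii) The group \(\Alt(I)\) is simple and normal in \(G\), and \(H\) does not centralize it.
\end{proof}

\begin{proposition}\label{prop:low}
Let \(L\) be a \v Cech-complete group, and let \(\vp\co L\to G\) have closed kernel and normal image \(H\). Suppose either that \(E_0=\varnothing\), or that \(L\) is Polish and \(\vp\) is injective. Then \(\vp\) is continuous.
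\end{proposition}

\begin{proof}
\emph{Rank zero.} Suppose first that \(I\) is finite. Then \(E_0\) is a Cantor set, \(G=Q_{E_0}\times\Sym(I)\), and \(\vp\) is an injection of a Polish group. By Lemma~\ref{lem:normal}, \(H\) is either finite or contains \(Q_{E_0}\) as an open subgroup. So \(\vp^{-1}\co H\to L\) is continuous, and it is a homeomorphism by the open mapping theorem.

Suppose next that \(I\) is infinite. We apply Lemma~\ref{lem:criterion} to the closure \(J\) of \(H\) and the following open subgroups. If \(H\) moves a point of \(I\), we take the centralizers in \(J\) of the elements of \(\Alt(I)\). If \(H\) moves a point of \(E_0\), we also take the stabilizers in \(J\) of the compact open sets \(U\subseteq E_0\). An element of \(J\) lying in all these subgroups fixes \(I\cup E_0\) pointwise, so it is trivial.

The preimages of the centralizers are closed by Lemma~\ref{lem:normal} and \eqref{eq:closed}. For the stabilizers we argue as Kallman does \cite{Kallman}. We have \(hU=U\) if and only if \(hU\) and \(h^{-1}U\) miss every compact open \(U'\subseteq E_0\ssm U\). Moreover, \(hU\) misses \(U'\) if and only if \(hQ_Uh^{-1}\) commutes with \(Q_{U'}\). Since \(Q_U\) and \(Q_{U'}\) lie in \(H\), these conditions define closed subsets of \(L\) by \eqref{eq:closed}.

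\smallskip
\emph{Rank one.} Write \(\vp(x)=(b_x,\epsilon_x,q_x)\). We first show that \(x\mapsto(\epsilon_x,q_x)\) is continuous. Let \(J\le\{\pm1\}\times Q\) be the closure of the image of this map, and let \(B=H\cap A\). The stabilizer in \(J\) of an element of \(B\) is open, and its preimage in \(L\) is closed by \eqref{eq:closed}. By Lemma~\ref{lem:criterion}, it is enough to show that \(J\) acts faithfully on \(B\).

Let \(h\in J\) and \(b\in A\). We have \(h\cdot b-b\in B\): this holds for \(h\) in the image because \(H\) is normal, and it passes to the closure because the stabilizer of \(b\) is open. If \(h\) fixes \(B\) pointwise, then \(h^n\cdot b=b+n(h\cdot b-b)\) for all \(n\). The action preserves the oscillation \(\max b-\min b\), so \(h\cdot b=b\). Thus \(h=(\epsilon,q)\) acts trivially on \(A\). Now consider indicator functions of proper nonempty clopen sets. If \(\epsilon=1\), then \(q\) preserves each such set, so \(h=1\). If \(\epsilon=-1\), then \(q\) sends each such set to its complement, which is impossible because \(E\) has at least three points.

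It remains to control \(b_x\). Let \(U=U_0\cup I_0\), where \(U_0\subseteq E_0\) is compact and open and \(I_0\subseteq I\) is finite. Define
\[ G_U=\{(b,1,q): qU_0=U_0,\ q|_{I_0}=\mathrm{id}\},\qquad W_U=\{(b,1,q)\in G_U: b\text{ is constant on }U\}. \]
The \(W_U\) are countably many open subgroups of \(G\) with trivial intersection. By Lemma~\ref{lem:criterion}, it is enough to show that each \(\vp^{-1}(W_U)\) is closed.

By the first step, the subgroups \(L_U=\vp^{-1}(G_U)\) and \(K_U=\{x\in L_U:q_x|_U=\mathrm{id}\}\) are closed. For \(z,z'\in U\), the map \(x\mapsto b_x(z)-b_x(z')\) is a homomorphism \(K_U\to\Z\), and its kernel is closed by Lemma~\ref{lem:abelian}. Hence \(K_U\cap\vp^{-1}(W_U)\) is closed. If \(H\) fixes \(U_0\) pointwise, then \(K_U=L_U\) and we are done.

Otherwise \(E_0\ne\varnothing\), so \(L\) is Polish and \(\vp\) is injective. By Lemma~\ref{lem:normal} we have \(Q_{U_0}\le H\), and the homomorphism \(\iota=\vp^{-1}\co Q_{U_0}\to L\) is automatically continuous. For \(x\in L_U\), let \(s_x\in Q_{U_0}\) agree with \(q_x\) on \(U_0\). The map \(x\mapsto x\,\iota(s_x)^{-1}\) is continuous, sends \(L_U\) to \(K_U\), and does not change \(b_x\). So \(\vp^{-1}(W_U)\) is the preimage under this map of the closed set \(K_U\cap\vp^{-1}(W_U)\).
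\end{proof}

To show that kernels are closed when \(E_0=\varnothing\), we need one more obstruction. Lemma~\ref{lem:obstruction} does not apply to \(\Alt(I)\). Instead we interpolate polynomial maps, using P.~Hall's argument for the independence of simple quotients \cite{Hall}.

\begin{lemma}\label{lem:alt}
If \(\Alt(\N)\le D\le\Sym(\N)\), then \(D\) is not Higman-complete.
\end{lemma}

\begin{proof}
For \(x\in D\) let \(m(x)=\min x(\{0,1,2\})\). It is enough to find, for each \(n\), a polynomial map \(w_n\) such that
\begin{equation}\label{eq:m}
m(w_n(x))\ge\max\{m(x),n\}\qquad\text{for all }x\in D.
\end{equation}
Indeed, a solution of \(x_n=w_n(x_{n+1})\) would then satisfy \(m(x_0)\ge m(x_n)\ge n\) for all \(n\).

Fix \(n\) and let \(\Omega=\{0,\dots,n+6\}\). For every 3-cycle \(t\), choose \(c_t\in\Alt(\Omega)\), depending only on \(\Omega\cap\supp t\), such that \(c_t(\supp t)\) misses \(\{0,\dots,n-1\}\). Take \(c_t=1\) when \(\supp t\) already misses that set. We claim that there is a word \(v\in\Alt(\Omega)*\langle y\rangle\) with \(v(t)=c_t\) for all 3-cycles \(t\). Granting this, \(w_n(x)=v\bigl(x\,(0\,1\,2)\,x^{-1}\bigr)\,x\) satisfies \eqref{eq:m}.

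The pointwise stabilizer of \(\Omega\) in \(\Sym(\N)\) is the centralizer of \(\Alt(\Omega)\), and it has finitely many conjugation orbits on 3-cycles. So it suffices to arrange \(v(t_i)=c_{t_i}\) for orbit representatives \(t_0,\dots,t_k\). We number them so that \(t_0\) is the one whose support misses \(\Omega\); thus \(c_{t_0}=1\). Evaluation at \(t_i\) is an epimorphism from \(\Alt(\Omega)*\langle y\rangle\) to \(R_i=\langle\Alt(\Omega),t_i\rangle\), and we call its kernel \(K_i\). For \(i\ge1\), the group \(R_i=\Alt(\Omega\cup\supp t_i)\) is simple of degree at least seven.

Suppose that \(K_j\subseteq K_i\) with \(i\ge1\) and \(j\ne i\). Then some epimorphism \(R_j\to R_i\) fixes \(\Alt(\Omega)\) pointwise and sends \(t_j\) to \(t_i\). We cannot have \(j=0\), since \(t_0\) centralizes \(\Alt(\Omega)\) and \(t_i\) does not. If \(j\ge1\), the epimorphism is an isomorphism of alternating groups of degree at least seven, so it is induced by a permutation of \(\N\). That permutation centralizes \(\Alt(\Omega)\), which puts \(t_i\) and \(t_j\) in the same orbit, a contradiction.

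So for \(i\ge1\), every \(K_j\) with \(j\ne i\) maps onto the simple group \(R_i\). Taking iterated commutators, we see that \(\bigcap_{j\ne i}K_j\) maps onto \(R_i\) as well. Choose \(v_i\) in this intersection with \(v_i(t_i)=c_{t_i}\). Then \(v=v_1\cdots v_k\) is the required word.
\end{proof}

\begin{proposition}\label{prop:isolated}
Suppose that \(\Gamma\) has rank at most one and that \(I\) is dense in \(E\). Then every homomorphism \(\vp\) from a \v Cech-complete group to \(G\) with normal image is continuous.
\end{proposition}

\begin{proof}
Let \(H\) be the image and let \(D=D(\vp)\). By Proposition~\ref{prop:low}, it is enough to show that \(D\) is trivial. It is Higman-complete by Lemma~\ref{lem:complete}.

In rank zero, \(I\) is countably infinite and \(G\) acts faithfully on it. If \(D\ne1\), then \(\Alt(I)\le H\) by Lemma~\ref{lem:normal}. So \(D\cap\Alt(I)\supseteq[D,\Alt(I)]\) is a nontrivial normal subgroup of \(\Alt(I)\). Thus \(\Alt(I)\le D\), contradicting Lemma~\ref{lem:alt}.

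In rank one, the composition of \(\vp\) with \(G\to Q\) is continuous by the rank zero case, so \(D\le A\rtimes\{\pm1\}\). By Lemma~\ref{lem:abelian}, \(D\cap A=0\). A nontrivial element \(d\in D\) would therefore act on \(A\) by \(-1\). Then \(H\) would contain \([d,A]=2A\), and \(D\) would contain \([d,2A]=4A\), a contradiction.
\end{proof}

We can now prove the two theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Every Polish group topology on a countable group is discrete, so we may assume that \(X\) has infinite type. Let \(H\) be a closed normal subgroup of \(\mcg(X)\), and let \(\tau\) be a Polish group topology on \(H\). The inclusion \((H,\tau)\to\mcg(X)\) is continuous. For surfaces this follows from Theorem~\ref{thm:surface}. For graphs of rank at least two it follows from Propositions~\ref{prop:test} and~\ref{prop:graph}, and for the remaining graphs from Proposition~\ref{prop:low}. By the open mapping theorem, \(\tau\) is the subspace topology.
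\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
Case (i) follows from Theorem~\ref{thm:surface}, and case (ii) from Propositions~\ref{prop:test} and~\ref{prop:graph}. What remains of case (iii) is Proposition~\ref{prop:isolated}.
\end{proof}

We finish with the examples promised in the introduction.

\begin{remark}\label{rem:normal}
Let \(S=\mathbb C\ssm\Z\). The rotation \(z\mapsto-z\) commutes with the Dehn twists about the circles \(|z|=n+\frac12\) for \(n\ge1\). Together they topologically generate a closed subgroup \(\Z^\N\times\Z/2\) of \(\mcg(S)\). A discontinuous homomorphism \(\lambda\co\Z^\N\to\Z/2\) gives a discontinuous automorphism \((v,s)\mapsto(v,s+\lambda(v))\) of this subgroup, and hence a second Polish group topology on it. For graphs, the closed subgroup \((\Z/2)^\N\) of \(S_\infty\) has discontinuous automorphisms. So neither theorem extends to arbitrary closed subgroups.
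\end{remark}

\begin{remark}\label{rem:cantor}
Let \(\Gamma\) be a tree whose end space is the disjoint union of a Cantor set and two points. Then \(\mcg(\Gamma)\cong\Homeo(2^\N)\times\Z/2\), and this group receives discontinuous surjections from the Polish group \(\Homeo(2^\N)\times(\Z/2)^\N\). So Theorem~\ref{thm:onto}, unlike Theorem~\ref{thm:unique}, does not hold for all infinite-type graphs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} Y.~Algom-Kfir and M.~Bestvina, \emph{Groups of proper homotopy equivalences of graphs and Nielsen realization}, arXiv:2109.06908.

\bibitem{Anderson} R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958).

\bibitem{Andreadakis} S.~Andreadakis, \emph{On the automorphisms of free groups and free nilpotent groups}, Proc. London Math. Soc. (3) \textbf{15} (1965).

\bibitem{BDR} M.~Bestvina, G.~Domat and K.~Rafi, \emph{Classification of stable surfaces with respect to automatic continuity}, preprint, 2024.

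\bibitem{BC} O.~Bogopolski and S.~M. Corson, \emph{Abstract homomorphisms from some topological groups to acylindrically hyperbolic groups}, arXiv:1907.10166.

\bibitem{BHK} O.~Braun, K.~H. Hofmann and L.~Kramer, \emph{Automatic continuity of abstract homomorphisms between locally compact and Polish groups}, arXiv:1611.05801.

\bibitem{CK} S.~M. Corson and I.~Kazachkov, \emph{On preservation of automatic continuity}, arXiv:1901.09279.

\bibitem{Domat} G.~Domat, \emph{Big pure mapping class groups are never perfect}, with an appendix with R.~Dickmann, arXiv:2007.14929.

\bibitem{DHK} G.~Domat, H.~Hoganson and S.~Kwak, \emph{Coarse geometry of pure mapping class groups of infinite graphs}, Adv. Math. \textbf{413} (2023).

\bibitem{Dudley} R.~M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28} (1961).

\bibitem{Engelking} R.~Engelking, \emph{General topology}, second edition, Heldermann, 1989.

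\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GILV} T.~Ghaswala, S.~Iyer, R.~A. Lyman and N.~G. Vlamis, \emph{Mapping class groups have a unique Polish group structure}, arXiv:2608.27218.

\bibitem{Hall} P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936).

\bibitem{HH} W.~Herfort and W.~Hojka, \emph{Cotorsion and wild homology}, Israel J. Math. \textbf{221} (2017).

\bibitem{HHidber} J.~Hern\'andez Hern\'andez and C.~E. Hidber, \emph{First integral cohomology group of the pure mapping class group of a non-orientable surface of infinite type}, arXiv:2104.02684.

\bibitem{HMV} J.~Hern\'andez Hern\'andez, I.~Morales and F.~Valdez, \emph{The Alexander method for infinite-type surfaces}, Michigan Math. J. \textbf{68} (2019).

\bibitem{Higman} G.~Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. \textbf{27} (1952).

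\bibitem{Johnson} B.~E. Johnson, \emph{The uniqueness of the (complete) norm topology}, Bull. Amer. Math. Soc. \textbf{73} (1967).

\bibitem{Kallman} R.~R. Kallman, \emph{Uniqueness results for homeomorphism groups}, Trans. Amer. Math. Soc. \textbf{295} (1986).

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LL} J.~Lanier and M.~Loving, \emph{Centers of subgroups of big mapping class groups and the Tits alternative}, arXiv:1904.10060.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{RS} C.~Rosendal and S.~Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. \textbf{162} (2007).

\bibitem{Shapiro} R.~Shapiro, \emph{An Alexander method for infinite-type surfaces}, arXiv:2107.06909.

\bibitem{Shelah} S.~Shelah, \emph{A countable structure does not have a free uncountable automorphism group}, Bull. London Math. Soc. \textbf{35} (2003).

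\bibitem{Slutsky} K.~Slutsky, \emph{Automatic continuity for homomorphisms into free products}, arXiv:1212.1596.

\bibitem{Stukow} M.~Stukow, \emph{Dehn twists on nonorientable surfaces}, Fund. Math. \textbf{189} (2006).

\end{thebibliography}

\end{document}
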